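\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\N}{\mathbb{N}}
\newcommand{\bm}{\leq_{\mathrm b}}
\newcommand{\knit}{\operatorname{knit}}

\title{Well-Quasi-Ordering Bipartite Graphs:\\ Bipartite Minors and $3$-Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the $3$-connected bipartite graphs are well-quasi-ordered by the bipartite minor relation of Chudnovsky, Kalai, Nevo, Novik and Seymour. This disproves a conjecture of Biedl and Vitorino, who expected that no connectivity assumption suffices. Together with their $2$-connected antichain, it shows that the $k$-connected bipartite graphs are well-quasi-ordered exactly when $k\geq 3$. The result extends to bipartite subdivisions of $3$-connected graphs, and it implies that every property closed under bipartite minors can be tested in polynomial time on $3$-connected bipartite graphs. We then allow cuts of order two. Graphs glued from highly connected pieces along a tree of bounded degree are well-quasi-ordered as long as the colours on the cuts alternate a bounded number of times. Without that bound we find antichains of arbitrarily large edge-connectivity.
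\end{abstract}

\section{Introduction}

A quasi-order $\preceq$ is a \emph{well-quasi-order} if every infinite sequence $x_1,x_2,\ldots$ has indices $i<j$ with $x_i\preceq x_j$. For a containment relation on graphs this means that every class closed under the relation is described by finitely many obstructions. Kruskal \cite{Kru60} established this for trees under topological containment, and the proof of Nash-Williams \cite{NW63} introduced the minimal bad sequence argument. Robertson and Seymour carried that argument over to graphs of bounded treewidth \cite{GMIV} and eventually proved that all graphs are well-quasi-ordered by minors \cite{GMXX}, even when their vertices carry labels \cite{GMXXIII}.

Such theorems tend to fail once the operations are subject to side conditions. For digraphs under immersion, paths of alternating direction give an antichain; see Liu and Muzi \cite{LM23}. Cavallaro, Kawarabayashi and Kreutzer \cite{CKK26} recently showed how side conditions can be tamed. They attach to a vertex a \emph{link}, which lists the permitted ways of pairing its edges, and prove that Eulerian digraphs of bounded carving width are well-quasi-ordered by strong immersion provided that all links are sufficiently rich. Poor links, in contrast, can imitate an alternating path. We study a different relation with side conditions.

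\paragraph{Bipartite Minors.}
Contracting an edge usually destroys bipartiteness. Chudnovsky, Kalai, Nevo, Novik and Seymour \cite{CKNNS16} therefore proposed the following substitute. A cycle $C$ of $G$ is \emph{peripheral} if it is induced and $G-V(C)$ has no more components than $G$. If $uwv$ is a subpath of a peripheral cycle, one may identify $u$ with $v$ and discard parallel edges. They call this an admissible contraction; we call it a \emph{fold at $w$}. A graph $H$ is a \emph{bipartite minor} of $G$, written $H\bm G$, if $H$ can be obtained from $G$, up to isomorphism, by folds and by deleting vertices and edges.

The main result of \cite{CKNNS16} is an analogue of Wagner's theorem: a bipartite graph is planar if and only if $K_{3,3}$ is not a bipartite minor of it. The authors asked whether the Graph Minor Theorem has an analogue as well, that is, whether $\bm$ is a well-quasi-order. Biedl and Vitorino \cite{BV26} showed that it is not. In fact, very few closed classes are well-quasi-ordered. A \emph{fork} is a path of positive length with two new leaves attached to each of its ends.

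\begin{observation}\label{obs:forks}
A class $\mathcal C$ of bipartite graphs closed under $\bm$ is well-quasi-ordered by $\bm$ if and only if it contains finitely many forks.
\end{observation}
\begin{proof}
Forests admit no folds, so the forks form an antichain. Now take a cycle of even length $\ell\geq 12$. One fold turns it into a cycle with a leaf. This cycle is still peripheral, and a second fold produces a cycle with leaves at two vertices at distance three. Deleting the middle edge between these vertices leaves a fork on a path of length $\ell-7$. Hence, if $\mathcal C$ contains finitely many forks, it contains finitely many cycles. Ding \cite{Ding92} proved that a subgraph-closed class with finitely many forks and cycles is well-quasi-ordered by the subgraph relation.
\end{proof}

\paragraph{Connectivity.}
Forbidding bipartite minors thus leads nowhere new, and it is natural to assume connectivity instead. Biedl and Vitorino \cite[Theorem 3]{BV26} constructed an infinite antichain of $2$-connected bipartite graphs. They expected that the number two is incidental.

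\begin{conjecture}[{\cite[Conjecture 1]{BV26}}]\label{conj:BV}
For every $k$, the $k$-connected bipartite graphs fail to be well-quasi-ordered by $\bm$.
\end{conjecture}

Our main result shows that the conjecture is false for every $k\geq3$.

\begin{theorem}\label{thm:main}
The bipartite graphs that are subdivisions of $3$-connected graphs are well-quasi-ordered by $\bm$. Consequently, the $k$-connected bipartite graphs are well-quasi-ordered by $\bm$ if and only if $k\geq 3$.
\end{theorem}

There is no restriction on treewidth, genus or degree. The ``only if'' part is the result of \cite{BV26}; it also follows from Theorem~\ref{thm:antichain} below.

\paragraph{Membership Testing.}
The usual route from a well-quasi-order to an algorithm needs a containment test, and we do not provide a direct test for $\bm$. Our proof, however, passes through a simpler relation which can be tested.

\begin{corollary}\label{cor:testing}
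For every class $\mathcal P$ of bipartite graphs closed under $\bm$ there is a polynomial-time algorithm that decides whether a given $3$-connected bipartite graph belongs to $\mathcal P$.
\end{corollary}

As with graph minors, the proof shows that the algorithm exists but does not construct it.

\paragraph{Cuts of Order Two.}
Theorem~\ref{thm:main} suggests studying what goes wrong at $2$-cuts. Colour a bipartite graph properly in black and white, and let the \emph{type} of a set of two vertices be its number of black vertices. For $D\geq1$ and $m\geq 0$, let $\mathbf K(D,m)$ be the class of bipartite graphs $G$ with a tree decomposition $(T,(B_t)_{t\in V(T)})$ such that
\begin{enumerate}[label=(K\arabic*)]
\item $T$ has maximum degree at most $D$, and every \emph{piece} $G[B_t]$ is $25D$-connected,
\item for every edge $st$ of $T$ the \emph{cut} $B_s\cap B_t$ has exactly two vertices, and
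\item along every path of $T$ the type of the cut changes at most $m$ times.
\end{enumerate}

\begin{theorem}\label{thm:twocuts}
For all $D\geq 1$ and $m\geq0$ the class $\mathbf K(D,m)$ is well-quasi-ordered by $\bm$.
\end{theorem}

The bound in (K3) cannot be dropped, and the same construction shows that Conjecture~\ref{conj:BV} becomes true when connectivity is replaced by edge-connectivity.

\begin{theorem}\label{thm:antichain}
For every $d\geq3$ there is an infinite $\bm$-antichain of $2$-connected, $d$-edge-connected bipartite graphs. For $d\geq 50$ it lies in $\bigcup_{m}\mathbf K(2,m)$.
\end{theorem}

We have not optimised the constant $25$, and we do not characterise all well-quasi-ordered classes of $2$-connected bipartite graphs.

\medskip
Our proof of Theorem~\ref{thm:main} resembles an argument in \cite{CKK26}. Borrowing a term from there, we regard the permitted folds at a vertex as its link. As in \cite{CKK26}, we first find a containment that ignores the links, and then repair it one vertex at a time. The first step rests on the labelled Graph Minor Theorem \cite{GMXXIII}. The second rests on Tutte's work on peripheral cycles \cite{Tut63}, which shows that links are rich in $3$-connected graphs. For Theorem~\ref{thm:twocuts} we adapt the ripping of vertices and the knitting of rooted pieces from \cite{CKK26}; the underlying scheme of linked cuts and minimal bad sequences goes back to \cite{GMIV,GGW02}. The antichain of Theorem~\ref{thm:antichain} imitates an alternating path by poor links.

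\section{Preliminaries}

\subsection{Well-Quasi-Ordering}

A sequence $(x_i)_{i\in\N}$ is \emph{bad} if there are no $i<j$ with $x_i\preceq x_j$, and it is a \emph{chain} if $x_i\preceq x_j$ for all $i<j$. Every infinite sequence in a well-quasi-order has an infinite subsequence that is a chain, and the union of two well-quasi-ordered subsets of a quasi-order is well-quasi-ordered. We need the labelled Graph Minor Theorem for finite label sets only.

\begin{theorem}[Robertson and Seymour \cite{GMXXIII}]\label{thm:RS}
Let $L$ be a finite set and let $(G_i)_{i\in\N}$ be graphs whose vertices carry labels from $L$. Then there are $i<j$ and pairwise disjoint sets $X_v\subseteq V(G_j)$, for $v\in V(G_i)$, such that each $G_j[X_v]$ is connected and contains a vertex with the same label as $v$, and some edge joins $X_u$ to $X_v$ whenever $uv\in E(G_i)$.
\end{theorem}

\subsection{Graph Theory}

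Graphs are finite and simple. A \emph{coloured graph} is a bipartite graph with a fixed proper colouring in black and white. A fold identifies two vertices of the same colour, so bipartite minors inherit the colouring. Every graph counts as a subdivision of itself. In a subdivision of a $3$-connected graph, the vertices of degree at least three are the \emph{branch vertices}.

To \emph{split} a vertex is to replace it by two adjacent vertices and to assign each of its edges to exactly one of them. The following is well known.

\begin{observation}\label{obs:split}
Let $K'$ arise from a $3$-connected graph $K$ by splitting a vertex into two vertices $v_1,v_2$ of degree at least three. Then $K'$ is $3$-connected.
\end{observation}
\begin{proof}
Let $X$ be a separator of $K'$ with $|X|\leq2$. Its image in $K$ is not a separator. Hence $X$ contains exactly one of $v_1,v_2$, and the other is isolated in $K'-X$. That vertex has degree at most two, a contradiction.
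\end{proof}

Thomas and Wollan \cite{TW05} proved that every $10k$-connected graph is \emph{$k$-linked}: any $k$ pairs formed from $2k$ distinct vertices can be joined by disjoint paths. We use this as follows.

\begin{lemma}\label{lem:routing}
Let $k\geq1$, let $U\subseteq V(P)$, and let $P$ be $(10k+|U|)$-connected. Let $(s_l,t_l)$, for $1\leq l\leq k$, be pairs of distinct vertices of $U$, where different pairs may overlap or coincide. Then there are $s_l$--$t_l$ paths whose interiors are non-empty, pairwise disjoint and disjoint from $U$.
\end{lemma}
\begin{proof}
Every vertex has at least $10k$ neighbours outside $U$. Choose a neighbour outside $U$ for each of the $2k$ entries $s_l,t_l$, all distinct, and link these neighbours in the $10k$-connected graph $P-U$.
\end{proof}

\section{Links and Models}

\subsection{Links}

\begin{definition}[Link]
The \emph{link} of a vertex $w$ of $G$ is the set of pairs of edges at $w$ that lie on a common peripheral cycle of $G$.
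\end{definition}
\begin{remark}
The folds at $w$ are given by the members of its link. Unlike the links in \cite{CKK26}, these are determined by the graph and change with every operation. We therefore have to control them in all intermediate graphs.
\end{remark}

The next lemma says that links are rich in subdivisions of $3$-connected graphs. It is essentially due to Tutte \cite{Tut63}; we include the proof of the version we need.

\begin{lemma}\label{lem:links}
Let $S$ be a subdivision of a $3$-connected graph and let $e\in E(S)$.
\begin{enumerate}[label=(\arabic*)]
\item Let $Y\subseteq V(S)$ contain a branch vertex, let $S[Y]$ be connected, and suppose that $S-Y$ has a cycle through $e$. Then $S$ has an induced cycle $C$ through $e$ such that $S-V(C)$ is connected and contains all branch vertices in $Y$.
\item The edge $e$ lies on a peripheral cycle of $S$.
\end{enumerate}
\end{lemma}
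\begin{proof}
Let $S$ be a subdivision of the $3$-connected graph $K$, and let $f$ be the edge of $K$ whose subdivision contains $e$. For (1), let $Y'$ be the set of branch vertices in $Y$. Then $K[Y']$ is connected and $K-Y'$ has a cycle through $f$. Among these cycles choose $C$ so that the component $B$ of $K-V(C)$ containing $Y'$ is as large as possible and, subject to this, $C$ is as short as possible. Then $C$ is induced, since a chord would give a shorter cycle through $f$ on a subset of $V(C)$.

\begin{claim}
$B$ is the only component of $K-V(C)$.
\end{claim}
\begin{proof}
Let $W$ be the path $C-f$. Call a vertex of $W$ \emph{covered} if it lies strictly between two neighbours of some component $B'\neq B$ of $K-V(C)$. A covered vertex has no neighbour in $B$, for otherwise rerouting $W$ through $B'$ would enlarge $B$.

Suppose that there is a component other than $B$. It has at least three neighbours on $W$, so some vertex is covered. Let $Q$ be a maximal subpath of $W$ consisting of covered vertices. The ends of $W$ are not covered, so $Q$ has two neighbours $p,q$ on $W$, and neither is covered. Hence every component of $K-V(C)$ with a neighbour in $Q$ has all its neighbours in $V(Q)\cup\{p,q\}$. Since $C$ is induced, $\{p,q\}$ separates $Q$ from $B$. This is impossible in a $3$-connected graph.
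\end{proof}

Every edge of $K$ not on $C$ has an end in $B$. So the cycle of $S$ corresponding to $C$ is induced, and deleting it leaves a connected graph containing $Y'$. This proves (1).

For (2), let $y\in V(K)$ be not incident with $f$. As $K-y$ is $2$-connected, it has a cycle through $f$. Apply (1) with $Y=\{y\}$.
\end{proof}

\subsection{Models}

We now define the containment that ignores links.

\begin{definition}[Model]
Let $H$ and $G$ be coloured graphs. A \emph{model} of $H$ in $G$ is a subgraph $S\subseteq G$ together with a partition of $V(S)$ into sets that induce trees $T_v$ in $S$, one for each $v\in V(H)$, such that for all distinct $u,v\in V(H)$:
\begin{enumerate}[label=(\arabic*)]
\item $S$ has exactly one edge between $T_u$ and $T_v$ if $uv\in E(H)$, called a \emph{connector}, and none otherwise;
\item the end of this connector in $T_u$ has the colour of $u$, and its end in $T_v$ has the colour of $v$.
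\end{enumerate}
A vertex of $T_v$ is \emph{foreign} if its colour differs from that of $v$. The model is \emph{trim} if every leaf of every tree $T_v$ is incident with a connector.
\end{definition}
\begin{remark}
Suppose that $H$ has no isolated vertex. Then every model can be made trim by repeatedly deleting leaves that meet no connector. A foreign vertex meets no connector, so all its neighbours in $S$ belong to its own tree. If there is no foreign vertex, then every tree is a single vertex and $S\cong H$.
\end{remark}

\begin{lemma}\label{lem:models}
Let $(G_i)_{i\in\N}$ be coloured graphs whose vertices carry labels from a finite set. Then there are $i<j$ and a model of $G_i$ in $G_j$ in which every tree $T_v$ contains a vertex with the same colour and the same label as $v$.
\end{lemma}
\begin{proof}
Obtain $G_i^\circ$ from $G_i$ by replacing each edge $e=bw$, where $b$ is black, by a path $b\,p_e\,q_e\,w$. Label each old vertex by its colour together with its label. Give every $p_e$ a new label $\mathsf p$ and every $q_e$ a new label $\mathsf q$. Theorem~\ref{thm:RS} yields $i<j$ and sets $X_v\subseteq V(G_j^\circ)$ for $v\in V(G_i^\circ)$. For $v\in V(G_i)$ put $Y_v=X_v\cap V(G_j)$. This set contains a vertex with the colour and label of $v$. It induces a connected subgraph of $G_j$, because a path of $G_j^\circ$ between old vertices is a subdivided path of $G_j$.

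Let $e=bw\in E(G_i)$ with $b$ black. There is a path $W$ in $G_j^\circ$ from $Y_b$ to $Y_w$ that runs through $X_b$, $X_{p_e}$, $X_{q_e}$ and $X_w$ in this order. We may assume that its first vertex is its only vertex in $Y_b$ and its last vertex is its only vertex in $Y_w$. Then $W$ is the subdivision of a path $R_e$ of $G_j$ from $Y_b$ to $Y_w$ whose interior lies in $X_{p_e}\cup X_{q_e}$.

\begin{claim}
$R_e$ traverses some edge from its black end to its white end.
\end{claim}
\begin{proof}
This is clear if $R_e$ has at least two edges. Otherwise $W$ has exactly two inner vertices, the first in $X_{p_e}$ and the second in $X_{q_e}$. The first has degree two in $G_j^\circ$, and both its neighbours lie outside $X_{p_e}$. So it is the only vertex of $X_{p_e}$ and has label $\mathsf p$. Hence $R_e$ starts at a black vertex.
\end{proof}

Take such an edge as the connector for $e$. Add the part of $R_e$ before it to $Y_b$ and the part after it to $Y_w$. The interiors of the paths $R_e$ are disjoint from each other and from the original sets $Y_v$, so the enlarged sets are disjoint and connected. Spanning trees of these sets, together with the connectors, form the required model.
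\end{proof}

Two further facts allow us to repair a model. The first keeps the links rich, and the second shows that a fold at a foreign vertex makes progress.

\begin{lemma}\label{lem:shape}
If $H$ is a subdivision of a $3$-connected graph, then so is every trim model $S$ of $H$.
\end{lemma}
\begin{proof}
Contract the edges of the trees one at a time to obtain graphs $S=S_0,S_1,\ldots,S_r\cong H$. A vertex of $S_l$ corresponds to a subtree $T'$ of some $T_v$. Two such subtrees are joined by at most one edge of $S$, so no parallel edges arise. Moreover, at least two edges of $S$ leave $T'$. This is clear if $T'=T_v$ or if two edges of $T_v$ leave $T'$. If exactly one edge of $T_v$ leaves $T'$, then $T'$ contains a leaf of $T_v$ and hence meets a connector.

Thus $S_{l}$ arises from $S_{l+1}$ by splitting a vertex into two vertices of degree at least two. If one of them has degree two, the split subdivides an edge. Otherwise a branch vertex is split, and Observation~\ref{obs:split} applies to the underlying $3$-connected graph. The lemma follows by induction from $S_r$ to $S_0$.
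\end{proof}

\begin{lemma}\label{lem:step}
Let $H$ have no isolated vertex, let $S$ be a trim model of $H$, and let $u,v$ be distinct neighbours in $S$ of a foreign vertex $w\in V(T_b)$. Identifying $u$ with $v$, and then deleting some vertices of $T_b$, yields a trim model of $H$ with fewer vertices in which all other trees are unchanged.
\end{lemma}
\begin{proof}
Both $u$ and $v$ lie in $T_b$ and have the colour of $b$. They have no common neighbour besides $w$, since $T_b$ is a tree and at most one edge joins it to any other tree. The identification therefore merges only the edges $uw$ and $vw$. It turns $T_b$ into a smaller tree and preserves all connectors and the colours of their ends. It remains to delete leaves that meet no connector.
\end{proof}

\section{Ordering $3$-Connected Bipartite Graphs}

We show that, for the graphs of Theorem~\ref{thm:main}, the links impose no real restriction.

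\begin{theorem}\label{thm:repair}
Let $H$ and $G$ be coloured graphs, where $H$ is a subdivision of a $3$-connected graph. If $G$ contains a model of $H$, then $H\bm G$.
\end{theorem}
\begin{proof}
By deletions we obtain a trim model $S$ of $H$ from $G$. We prove $H\bm S$ by induction on $|V(S)|$. If there is no foreign vertex, then $S\cong H$. Otherwise let $w$ be foreign. By Lemma~\ref{lem:shape}, $S$ is a subdivision of a $3$-connected graph. Lemma~\ref{lem:links}(2), applied to an edge at $w$, shows that the link of $w$ in $S$ is non-empty. Perform a fold at $w$. By Lemma~\ref{lem:step}, further deletions give a smaller trim model $S'$ of $H$. Hence $H\bm S'\bm S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(G_i)_{i\in\N}$ be bipartite subdivisions of $3$-connected graphs, and fix a colouring of each. By Lemma~\ref{lem:models} there are $i<j$ such that $G_j$ contains a model of $G_i$. By Theorem~\ref{thm:repair}, $G_i\bm G_j$. This covers the $k$-connected bipartite graphs for all $k\geq3$. For $k\leq2$ there is an infinite antichain by \cite{BV26} or Theorem~\ref{thm:antichain}.
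\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:testing}]
Let $\mathcal F$ be the class of $3$-connected coloured graphs that do not belong to $\mathcal P$. Choose members of $\mathcal F$ one after another, each containing no model of an earlier one. By Lemma~\ref{lem:models} this process stops. So there is a finite set $\mathcal F_0\subseteq\mathcal F$ such that every member of $\mathcal F$ contains a model of some member of $\mathcal F_0$. Conversely, by Theorem~\ref{thm:repair}, a coloured graph containing such a model is not in $\mathcal P$.

It remains to test whether the input $G$, with either colouring, contains a model of a fixed $H\in\mathcal F_0$. Try all choices of connectors, of which there are at most $|E(G)|^{|E(H)|}$. By the colour condition, each choice prescribes for every $v\in V(H)$ a set of vertices that $T_v$ must contain. The total number of prescribed vertices is bounded. Whether there are disjoint connected subgraphs containing these sets can therefore be decided in polynomial time \cite{GMXIII}.
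\end{proof}

\section{A Decomposition Theorem}

In a graph with $2$-cuts, a cycle that is peripheral in one piece may separate the whole graph. In this section we show how to fold inside a highly connected piece without disturbing the parts attached to it.

\subsection{Knitting}

\begin{definition}[Rooted Graphs and Knitting]
A \emph{pair} of a coloured graph is an ordered pair of distinct vertices. Two pairs \emph{fit} if their first vertices have the same colour and their second vertices have the same colour. A \emph{rooted graph} is a $2$-connected coloured graph with a distinguished pair, its \emph{root}.

Let $P$ be a coloured graph with pairs $A_1,\ldots,A_d$, which may overlap, and let $Q_1,\ldots,Q_d$ be rooted graphs such that the root of $Q_l$ fits $A_l$. We obtain $\knit(P;Q_1,\ldots,Q_d)$ from the disjoint union of these graphs by identifying the root of $Q_l$ with $A_l$, in order, and discarding parallel edges. For rooted graphs $K,Q$ with fitting roots we write $K\oplus Q$ for $\knit(K;Q)$.
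\end{definition}
\begin{remark}
If $P$ is $2$-connected, then so is $\knit(P;Q_1,\ldots,Q_d)$.
\end{remark}

\begin{definition}
For rooted graphs $Q,Q'$ we write $Q\preceq Q'$ if their roots fit and $K\oplus Q\bm K\oplus Q'$ for every rooted graph $K$ whose root fits them.
\end{definition}

This is a quasi-order, and it is designed to allow substitution.

\begin{observation}\label{obs:substitute}
If $P$ is $2$-connected and $Q_l\preceq Q_l'$ for all $l$, then
\[\knit(P;Q_1,\ldots,Q_d)\bm\knit(P;Q_1',\ldots,Q_d').\]
\end{observation}
\begin{proof}
Replace one $Q_l'$ by $Q_l$ at a time. At each step, $P$ knitted with the other $d-1$ graphs is $2$-connected and serves as $K$.
\end{proof}

\subsection{Ripping}

To protect the pairs of a piece, we rip their vertices out before looking for a model, and record the lost edges in labels.

\begin{lemma}\label{lem:ripping}
Let $1\leq d\leq D$ and let $(P_i)_{i\in\N}$ be $25D$-connected coloured graphs, each with $d$ pairs. Then there are $i<j$ such that corresponding pairs of $P_i$ and $P_j$ fit, and
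\[\knit(P_i;Q_1,\ldots,Q_d)\bm\knit(P_j;Q_1,\ldots,Q_d)\]
for all rooted graphs $Q_1,\ldots,Q_d$ with fitting roots.
\end{lemma}
\begin{proof}
The pairs of $P_i$ cover between $2$ and $2D$ vertices. After passing to a subsequence and renaming vertices, we may assume that all $P_i$ have the same pairs, covering a set $Z$, and induce the same coloured graph on $Z$. Label every vertex of $P_i-Z$ by its set of neighbours in $Z$. Lemma~\ref{lem:models} gives $i<j$ and a model of $P_i-Z$ in $P_j-Z$.

Put $H=P_i$. Add the one-vertex trees $T_z=\{z\}$ for $z\in Z$ and the edges of $H[Z]$. For $v\in V(H)\setminus Z$, the tree $T_v$ has a vertex with the same colour and the same neighbours in $Z$ as $v$; add its edges to $Z$. After trimming, we have a trim model $S$ of $H$ in $P_j$ with $T_z=\{z\}$ for all $z\in Z$. The following holds for every trim model of $H$ with this last property.

\begin{claim}\label{claim:safe}
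Every foreign vertex $w$ lies on an induced cycle $C$ of $S$ such that $S-V(C)$ is connected and $|V(C)\cap Z|\leq1$.
\end{claim}
\begin{proof}
Let $w\in V(T_b)$, so that $b\notin Z$, and let $e$ be an edge of $T_b$ at $w$. Each component of $T_b-e$ contains a leaf of $T_b$ and therefore meets a connector. As $b$ has degree greater than $|Z|$ in $H$, it has a neighbour $n_2\notin Z$. Choose a neighbour $n_1$ of $b$ such that the connectors for $bn_1$ and $bn_2$ meet different components of $T_b-e$.

Apply Lemma~\ref{lem:routing} in $H$ with $U=Z\cup\{b,n_1,n_2\}$. As pairs take $(n_1,n_2)$ and the consecutive pairs in some enumeration of $Z\setminus\{n_1\}$. There are at most $2D$ pairs, and $20D+|U|\leq22D+3\leq25D$. We obtain a cycle of $H$ through the edges $bn_1$ and $bn_2$, and a connected set $Y_0\supseteq Z\setminus\{n_1\}$ disjoint from this cycle.

Let $Y$ be the union of the sets $V(T_y)$ for $y\in Y_0$. Then $S[Y]$ is connected, and the cycle just found lifts to a cycle of $S-Y$ through $e$. By Lemma~\ref{lem:shape}, $S$ is a subdivision of a $3$-connected graph. The vertices of the non-empty set $Z\setminus\{n_1\}$ are branch vertices lying in $Y$. The claim follows from Lemma~\ref{lem:links}(1).
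\end{proof}

Fix $Q_1,\ldots,Q_d$ and write $\hat S=\knit(S;Q_1,\ldots,Q_d)$. This is a subgraph of $\knit(P_j;Q_1,\ldots,Q_d)$. We show by induction on $|V(S)|$ that $\knit(H;Q_1,\ldots,Q_d)\bm\hat S$. If there is no foreign vertex, the two graphs are isomorphic.

Otherwise take a foreign vertex $w$ and the cycle $C$ of Claim~\ref{claim:safe}. Since $C$ has at most one vertex in $Z$, it is induced in $\hat S$. For the same reason each $Q_l-V(C)$ is connected and shares a vertex with the connected graph $S-V(C)$. So $C$ is peripheral in $\hat S$, and we may fold at $w$ along $C$. By Lemma~\ref{lem:step}, this fold and some deletions replace $S$ by a smaller trim model without touching $Z$ or the graphs $Q_l$. This completes the induction.
\end{proof}

We combine the last two results.

\begin{theorem}\label{thm:decomposition}
Let $\mathbf Q$ be a class of rooted graphs that is well-quasi-ordered by $\preceq$. Consider the graphs $\knit(P;Q_1,\ldots,Q_d)$ where $P$ is $25D$-connected and $Q_1,\ldots,Q_d\in\mathbf Q$.
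\begin{enumerate}[label=(\arabic*)]
\item Those with $d\leq D$ are well-quasi-ordered by $\bm$.
\item Those with $d\leq D-1$, rooted at an arbitrary pair of $P$, are well-quasi-ordered by $\preceq$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take an infinite sequence $G_i=\knit(P_i;Q_1^i,\ldots,Q_{d_i}^i)$. After passing to a subsequence, $d_i=d$ is constant and $(Q_l^i)_{i\in\N}$ is a chain for every $l$.

For (2), apply Lemma~\ref{lem:ripping} with $d+1$ pairs, the first of which is the root. For the resulting $i<j$ and every rooted graph $K$ with a fitting root,
\[K\oplus G_i=\knit(P_i;K,Q^i_1,\ldots,Q^i_d)\bm\knit(P_j;K,Q^i_1,\ldots,Q^i_d)\bm\knit(P_j;K,Q^j_1,\ldots,Q^j_d)=K\oplus G_j,\]
where the second step is Observation~\ref{obs:substitute}. Hence $G_i\preceq G_j$.

For (1) with $d\geq1$, argue in the same way without $K$. The case $d=0$ follows from Theorem~\ref{thm:main}.
\end{proof}

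\section{Allowing Cuts of Order Two}

To apply Theorem~\ref{thm:decomposition} along a tree, we need to pass from one cut to the next. This is possible when the two cuts have the same type.

\begin{lemma}\label{lem:linking}
Let $P$ be a $44$-connected coloured graph with a pair $A=(a_1,a_2)$, and let $X\subseteq V(P)$ be a set of two vertices of the same type as $\{a_1,a_2\}$. Then $X$ can be ordered to a pair $(x_1,x_2)$ that fits $A$ such that, with respect to the pairs $A$ and $(x_1,x_2)$,
\[K\oplus Q\bm\knit(P;K,Q)\]
for all rooted graphs $K,Q$ with fitting roots.
\end{lemma}
\begin{proof}
Order $X$ so that it fits $A$ and every vertex common to both has the same position in both. This is possible because the types agree. By Lemma~\ref{lem:routing}, with at most four pairs and $|U|\leq 4$, we find for each $l$ with $a_l\neq x_l$ a cycle $C_l$ of $P$ through $a_l$ and $x_l$. These cycles are disjoint, and $C_l$ avoids $a_{3-l}$ and $x_{3-l}$. Delete all vertices and edges that belong to none of $K$, $Q$ and these cycles.

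Suppose that $a_1\neq x_1$. The cycle $C_1$ is now induced. The graphs $K-a_1$ and $Q-x_1$ are connected, and they either share the vertex $a_2=x_2$ or are joined by $C_2$. So $C_1$ is peripheral. Fix one of the two $a_1$--$x_1$ paths on $C_1$; its length is even. While this length is at least four, fold at the neighbour of $a_1$ on the path and delete that neighbour. This shortens the path by two and keeps the cycle peripheral. Once the length is two, fold at the middle vertex, which identifies $a_1$ with $x_1$, and delete the other vertices of the cycle.

If $a_2\neq x_2$, do the same with $C_2$. It is peripheral because $K-a_2$ and $Q-x_2$ are connected and now share a vertex. The resulting graph is $K\oplus Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twocuts}]
Fix $D$. Consider a coloured graph $G$ with a tree decomposition satisfying (K1) and (K2), and an edge $st$ of its tree $T$. The \emph{branch} at $(s,t)$ is the subgraph induced by the bags in the component of $T-st$ containing $t$, rooted at $B_s\cap B_t$ in either order. It equals $\knit(P;Q_1,\ldots,Q_d)$, where $P=G[B_t]$, $d\leq D-1$, and its \emph{children} $Q_l$ are the branches at $(t,r)$ for the neighbours $r\neq s$ of $t$. Branches are $2$-connected, and children have fewer vertices than their parent.

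Let $\mathbf R(m)$ be the class of branches for which the type of the cut changes at most $m$ times along every path of $T$ that begins with $s,t$. Put $\mathbf R(-1)=\emptyset$.

\begin{claim}
$\mathbf R(m)$ is well-quasi-ordered by $\preceq$ for every $m$.
\end{claim}
\begin{proof}
We use induction on $m$. Suppose that $\mathbf R(m)$ contains a bad sequence. Choose a bad sequence $(G_i)_{i\in\N}$ in $\mathbf R(m)$ such that, given its predecessors, each $G_i$ has as few vertices as possible.

Call a child of $G_i$ \emph{linked} if its root has the same type as the root of $G_i$. Linked children belong to $\mathbf R(m)$ and all other children to $\mathbf R(m-1)$. If $G_i$ has a child, then $D\geq2$, so its piece $P$ is $44$-connected. Order the root of each linked child $Q$ as in Lemma~\ref{lem:linking}. Then $Q\preceq G_i$: from $K\oplus G_i$ we obtain $\knit(P;K,Q)$ by deleting the non-root vertices of the other children, and the lemma applies.

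The linked children of all the $G_i$ are well-quasi-ordered. Otherwise they contain a bad sequence $Q^1,Q^2,\ldots$, and since each $G_i$ has finitely many children we may assume that $Q^h$ is a child of $G_{i_h}$ with $i_1<i_2<\cdots$. The sequence
\[G_1,\ldots,G_{i_1-1},Q^1,Q^2,\ldots\]
is then bad, because $G_i\preceq Q^h$ with $i<i_1$ would give $G_i\preceq G_{i_h}$. This contradicts the choice of $G_{i_1}$.

The remaining children are well-quasi-ordered by the induction hypothesis. So all children together are well-quasi-ordered, and Theorem~\ref{thm:decomposition}(2) shows that $(G_i)_{i\in\N}$ is not bad.
\end{proof}

Every graph in $\mathbf K(D,m)$ has the form $\knit(P;Q_1,\ldots,Q_d)$, where $P$ is any one of its pieces, $d\leq D$, and $Q_1,\ldots,Q_d\in\mathbf R(m)$. The theorem follows from Theorem~\ref{thm:decomposition}(1).
\end{proof}

\paragraph{The Role of Alternation.}
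Unless one side of a $2$-cut has been reduced to a path, the link of a vertex in the cut contains no two edges from different sides. If consecutive cuts have opposite colours, no fold inside a piece can merge them either. A chain of such cuts thus behaves like an alternating path.

We write $\beta(F)$ for the dimension of the cycle space of $F$. Deletions do not increase $\beta$. Identifying two non-adjacent vertices increases $\beta$ by at most one, and does not increase it if they have a common neighbour.

\begin{proof}[Proof of Theorem~\ref{thm:antichain}]
For $n\geq2$ let $G_n$ be the union of complete bipartite graphs $P_0,\ldots,P_n$, where $P_0,P_n\cong K_{d+1,d+1}$ and all others are isomorphic to $K_{d,d}$. The graphs $P_{i-1}$ and $P_i$ share exactly two vertices, which are black for odd $i$ and white for even $i$. Non-consecutive ones are disjoint. Then $G_n$ is $2$-connected and $d$-edge-connected, and it lies in $\mathbf K(2,n-1)$ if $d\geq50$. Since each $P_i$ is $3$-connected, $G_n$ has exactly $n$ separators of size two.

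Suppose that $G_n\bm G_N$. Counting vertices gives $n\leq N$, and we show that $N\leq n$. No operation joins two components, and whether a cycle is peripheral depends only on its component. As $G_n$ is connected, we may therefore assume that superfluous components are deleted as soon as they arise, so that every fold is applied to a connected graph.

A \emph{strip} of a coloured graph $F$ consists of an interval $I\subseteq\{0,\ldots,N\}$ and sets $V_i\subseteq V(F)$ for $i\in I$ such that
\begin{enumerate}[label=(\alph*)]
\item every vertex and every edge of $F$ lies in some $F[V_i]$, and $V_i\cap V_j=\emptyset$ if $|i-j|\geq2$;
\item for $i-1,i\in I$ the set $A_i=V_{i-1}\cap V_i$ has at most two vertices, all black if $i$ is odd and all white if $i$ is even;
\item $\beta(F[V_i])+\alpha_i$ is at most $d^2+1$ for $i\in\{0,N\}$ and at most $(d-1)^2+2$ otherwise, where $\alpha_i$ counts those of $A_i,A_{i+1}$ that are defined and have two vertices.
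\end{enumerate}
By (b), every edge lies in exactly one $F[V_i]$. The pieces of $G_N$ form a strip, as $\beta(K_{r,r})=(r-1)^2$.

\begin{claim}
Every graph in the sequence from $G_N$ to $G_n$ has a strip.
\end{claim}
\begin{proof}
Deletions clearly preserve strips. Consider a fold at $w$ along a peripheral cycle $C$ of the connected graph $F$, identifying $u$ with $v$.

Suppose first that $u,v\in V_i$ for some $i$, and replace every $V_j$ by its image. The vertices $u$ and $v$ have the same colour, so it cannot be that one lies in $A_i$ and the other in $A_{i+1}$. Hence (a) and (b) are preserved. If $\{u,v\}=A_j$ for some $j$, then $\beta(F[V_{j-1}])$ and $\beta(F[V_j])$ grow by at most one, while $\alpha_{j-1}$ and $\alpha_j$ drop by one. Otherwise one of $u,v$ lies in no set other than $V_i$. Then $w\in V_i$, so $\beta(F[V_i])$ does not grow, and the other graphs $F[V_j]$ are unchanged. Thus (c) is preserved too.

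Now suppose that no $V_i$ contains both $u$ and $v$. Then $w\in A_i$ for some $i$ and, say, $u\in L$ and $v\in R$, where
\[L=\bigcup_{j<i}V_j\setminus A_i\qquad\text{and}\qquad R=\bigcup_{j\geq i}V_j\setminus A_i.\]
No edge joins $L$ to $R$. So $A_i$ has two vertices and both lie on $C$. As $C$ is non-separating, $L\subseteq V(C)$ or $R\subseteq V(C)$; by symmetry assume the former. Since $C$ is induced, $F[L\cup A_i]$ is a path between the two vertices of $A_i$. Add $L$ to $V_i$ and remove the indices smaller than $i$ from $I$. Then $\beta(F[V_i])$ grows by at most one and $\alpha_i$ drops by one. We obtain a strip of $F$ with $u,v\in V_i$, and the first case applies.
\end{proof}

Take a strip of $G_n$. The two end pieces of $G_n$ are disjoint copies of $K_{d+1,d+1}$. Each is $3$-connected and therefore lies in a single $V_i$. Since $d^2>(d-1)^2+2$ and $2d^2>d^2+1$, condition (c) forces one of them into $V_0$ and the other into $V_N$. Thus $I=\{0,\ldots,N\}$, and each of the pairwise disjoint sets $A_1,\ldots,A_N$ is a separator of $G_n$. As $G_n$ is $2$-connected, each has size two. Hence $N\leq n$, and $(G_n)_{n\geq2}$ is an antichain.
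\end{proof}

\end{document}
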